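# An FPT Algorithm for the Bundled Crossing Number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The *bundled crossing number* of a graph is the least number of grid-shaped groups into which the crossings of a simple drawing of the graph can be partitioned. Chaplick, van Dijk, Kryven, Park, Ravsky, and Wolff proved that computing it is NP-hard. They gave a fixed-parameter tractable (FPT) algorithm for circular drawings, and asked whether one exists for general drawings. We answer this question: for a computable function $f$, one can decide in time $f(k)\cdot n^2$ whether a graph of size $n$ has bundled crossing number at most $k$.

The result follows from a more general one. Consider a surface with finitely many disjoint arcs, called fences, and rules specifying which fences may be crossed by one edge, or by the edges at one vertex. We show that embedding a graph subject to these rules is FPT in the size of the surface and the number of fences. This also gives an FPT algorithm for the degenerate crossing number, and both applications hold on arbitrary surfaces.

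## 1 Introduction

When parallel edges are drawn close together as a bundle, two crossing bundles are perceived as a single crossing. The *bundled crossing number* $\mathrm{bc}(G)$ is the minimum number of such bundled crossings in a simple drawing of $G$ in the plane. It was introduced by Fink, Hershberger, Suri, and Verbeek [10] for a given drawing, and studied by Alam, Fink, and Pupyrev [1] for abstract graphs. We prove that it is fixed-parameter tractable in the solution value.

**Counting many crossings as one.** If edges may cross themselves and each other freely, the minimum number of bundled crossings equals the orientable genus [1]. For simple drawings this fails already for $K_6$ [1]. A related notion is the *degenerate crossing number* of Pach and Tóth [21], in which all crossings at one point count as one. Mohar conjectured that it equals the non-orientable genus [19]; see also [11]. Schaefer and Štefankovič [24] proved that it is NP-hard and within a constant factor of that genus. Formal definitions are in Section 5.

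**Existing algorithms for bundled crossings.** Alam et al. [1] gave approximation algorithms for dense graphs, and an FPT algorithm for circular drawings with a prescribed vertex order. Chaplick, van Dijk, Kryven, Park, Ravsky, and Wolff [5] proved that computing $\mathrm{bc}(G)$ is NP-hard, and obtained an FPT algorithm for circular drawings with a free vertex order. Their algorithm relies on the bounded treewidth of positive circular instances, and they left the case of general simple drawings open. To our knowledge, no polynomial-time algorithm for deciding $\mathrm{bc}(G)\le k$ was known for any fixed $k\ge1$.

**Existing algorithms for other crossing numbers.** The traditional crossing number is FPT by a theorem of Grohe [14]; see [16] for a faster algorithm. Many variants are covered by the frameworks of Münch and Rutter [20], of Hamm, Klute, and Parada [15], and of Colin de Verdière and Hliněný [6]. All three need a bound on the number of individual crossings to be created. No such bound is available here: suitably subdivided toroidal grids have bundled crossing number one and arbitrarily large crossing number.

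**New contributions.** We decide whether $\mathrm{bc}(G)\le k$ in time $f(k)\cdot n^2$ (Proposition 5.1). We obtain the same bound for the degenerate crossing number, independently of Mohar's conjecture (Proposition 5.2). Both results extend to surfaces.

Our starting point is the main idea of Colin de Verdière and Hliněný [6]. They guess a bounded description of the crossings, cut the crossings out of the surface, and attach the crossed edges outside of it. A drawing problem thereby becomes an embedding problem in a new space. We attach a strip for each *bundle*, and we guess which combinations of strips an edge may use. Since a strip carries arbitrarily many edges, the resulting embedding problem has side constraints. Our main theorem (Theorem 3.1) solves this constrained problem.

**Comparison with the state of the art.** The reduction in [6] ends with a call to the algorithm of Colin de Verdière and Magnard [7] for embedding graphs in 2-complexes. That algorithm does not handle our constraints, which are not invariant under subdividing edges.

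Several of our tools adapt known ideas:

- Replacing crossings by handles or crosscaps appears in [1, 5, 19].
- Reducing the width and then solving the bounded-width case is the strategy of [7, 14].
- Rerouting curves by homeomorphisms is used by Geelen, Huynh, and Richter [12].
- Describing curves by words on the edges is Schrijver's method [25], of which we use a version for trees.
- Our signatures are modeled on the partitioning graphs of [7], and we use them for graph reduction as in [2, 4].
- Retaining representatives of all types in a large wall is inspired by [13].

The main new ingredient is Lemma 4.4, which moves the fences away from a vertex while preserving the constraints. It leads to a reduction that contracts edges.

**Organization of the paper.** Section 2 collects known tools. Section 3 states the main result, and Section 4 proves it. Section 5 derives the algorithms for crossing numbers, and Section 6 concludes.

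## 2 Preliminaries

**Graphs and surfaces.** Graphs are finite and may have loops and parallel edges. Isolated vertices are discarded. The *size* of a graph is its number of vertices and edges.

Surfaces are compact, may have boundary, and need not be orientable. As in [6], the *topological size* of a surface is the sum of its number of components, its Euler genus, and its number of boundary components. All objects are piecewise linear and in general position. A simple arc is *proper* if it meets the boundary exactly in its two ends. For a subsurface $Z\subseteq S$, the *frontier* $\operatorname{fr}Z$ is the intersection of $Z$ with the closure of $S\setminus Z$.

**Systems of arcs.** We use the following two results.

**Theorem 2.1** (Matoušek, Sedgwick, Tancer, and Wagner [17, Theorem 1.2]). *There is a constant $c_0$ with the following property. Consider two families of proper arcs in a surface, each consisting of pairwise disjoint arcs, with at most $a$ arcs in total. Some self-homeomorphism fixing the boundary pointwise maps the second family to one that crosses the first at most $c_0a^4$ times.*

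**Theorem 2.2** (Epstein [9, Theorem 3.1]). *Let $\alpha_1,\dots,\alpha_m$ and $\alpha'_1,\dots,\alpha'_m$ be two families of pairwise disjoint proper arcs, where $\alpha_i$ and $\alpha'_i$ are homotopic with fixed ends. Some self-homeomorphism fixing the boundary pointwise maps every $\alpha_i$ to $\alpha'_i$.*

Epstein gives an ambient isotopy for one arc. The general case follows by induction, because the components obtained by cutting along a proper arc are $\pi_1$-injective.

**Bands.** Let $Y$ be a surface, and let $A\subseteq\partial Y$ be a union of disjoint arcs and circles. An *$A$-curve* is a proper arc with both ends in $A$, or a two-sided simple closed curve in the interior of $Y$. It is *trivial* if it bounds a disk, alone or together with a subarc of $A$. A *band* is a subset $\alpha\times[0,1]$ of $Y$ whose fibers $\alpha\times\{y\}$ are $A$-curves. The next lemma is standard.

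**Lemma 2.3.** *From the topological size of $Y$ and the number of components of $A$, one can compute $\beta$ such that every finite family of disjoint nontrivial $A$-curves consists of inner fibers of at most $\beta$ disjoint bands.*

*Proof.* Cut $Y$ along the curves. The *sides* of a resulting part are the copies of curves on its boundary. Give a part with Euler characteristic $\chi$ and $d$ sides, of which $a$ are arcs, the weight $\chi-a/2$. The weights sum to $\chi(Y)$, and each is at most $2-d/2$.

Only boundedly many parts are Möbius strips, have no side, meet $\partial Y\setminus A$, or contain a component of $\partial Y$. Every other part either is a product region between two sides, of weight $0$, or has weight at most $-d/6$. Hence the non-product parts have boundedly many sides in total. The maximal chains of curves joined by product regions give the bands. A chain that closes up fills a component of $Y$, and we open it at one region. ∎

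**Walls.** An *$h$-wall* is a subdivision of the $h\times h$ brick wall. An embedded wall is *flat* if it lies in a closed disk bounded by its outer cycle. The following theorem combines the excluded grid theorem [23], Thomassen's theorem on flat subwalls [26], and the algorithms of [3, 22]; compare [14].

**Theorem 2.4.** *Given $s$ and $h$, one can compute $w$ such that the following holds. For a graph whose components are embedded in closed surfaces of Euler genus at most $s$, one can find a tree decomposition of width at most $w$ or a flat $h$-wall. The runtime is linear, with a factor computable from $s$ and $h$.*

## 3 The framework: description and main result

Let $S$ be a connected surface. Let $\Gamma=(\gamma_1,\dots,\gamma_m)$, with $m\ge1$, be pairwise disjoint proper arcs in $S$, called *fences*. The *label* of $\gamma_i$ is $i$.

Let $\mathcal E$ be a family of sets of labels that is closed under subsets and contains all singletons. Let $\mathcal C$ be a set of pairs of distinct labels, called *conflicts*. An embedding of a graph in the interior of $S$, with no vertex on a fence, is *valid* if:

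- **(a)** every edge crosses each fence at most once, and the set of labels that it crosses belongs to $\mathcal E$;
- **(b)** for every vertex, the set of labels crossed by its incident edges contains no conflict.

> **Fenced Embedding Problem**
> **Input:** $S$, $\Gamma$, $\mathcal E$, $\mathcal C$ as above; a graph $G$.
> **Question:** Does $G$ have a valid embedding?

**Theorem 3.1.** *The Fenced Embedding Problem can be solved in time $f(s+m)\cdot n^2$, where $s$ is the topological size of $S$, $m$ is the number of fences, $n$ is the size of $G$, and $f$ is a computable function.*

We add three comments.

1. The algorithm is uniform. The pair $(S,\Gamma)$ is given up to homeomorphism, by a triangulation of size $O(s+m)$.
2. A *fence system* is the labeled image of $\Gamma$ under a self-homeomorphism fixing $\partial S$ pointwise. It suffices to find an embedding that is valid for some fence system. When the embedding is fixed, we call such a system *valid*.
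3. Validity is preserved by deleting edges and by removing crossings with fences. It is also preserved by *expanding* a vertex, that is, replacing it with a plane graph in a small disk that avoids the fences.

## 4 Proof of Theorem 3.1

In this section, "bounded" means bounded by a computable function of $s$, $m$, and any other parameters of the statement at hand. "Linear time" allows a bounded factor.

### 4.1 Overview of the algorithm

We work with slightly more general instances, in which some vertices are *rigid* and carry a prescribed cyclic order of their half-edges. A *solution* is a valid embedding that realizes each of these orders up to reversal. An instance is *positive* if it has a solution. Initially, no vertex is rigid.

We maintain a *reference embedding* $\Pi$, which embeds each component of $G$ cellularly in a closed surface of Euler genus at most $s$. It has no fences, and it realizes the prescribed orders.

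For a tree $T\subseteq G$, let $G/T$ be the instance obtained by contracting $T$ in $\Pi$ and making the new vertex rigid with the resulting order. Expanding this vertex into a copy of $T$ as drawn in $\Pi$ shows that

$$\text{if } G/T \text{ is positive, then so is } G. \tag{1}$$

As long as the instance has large width, we find an edge for which the converse of (1) holds, and contract it. Sections 4.2 and 4.3 show how to modify the fences of a solution. Section 4.4 shows that a subgraph with a small interface can be summarized by a bounded signature, which settles the case of bounded width. Section 4.5 combines these tools to find the edge.

### 4.2 Rerouting the fences

**Lemma 4.1.** *Let $Z\subseteq S$ be a subsurface that contains no end of a fence and whose frontier has at most $\ell$ components. There is a fence system $\Gamma'$ such that:*

1. *the number of crossings of $\Gamma'$ with $\operatorname{fr}Z$ is bounded in terms of $s$, $m$, and $\ell$;*
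2. *ignoring labels, $\Gamma'\setminus Z$ is a union of components of $\Gamma\setminus Z$;*
3. *for every path $\omega$ in $S\setminus Z$ that crosses $\Gamma$ at most $2m$ times, either all crossings of $\omega$ with $\Gamma'$ keep their old labels, or $\omega$ lies in a disk that avoids $\partial S$ and meets $\Gamma'$ in a single subarc of an old fence.*

*Proof.* Let $Y$ be the closure of $S\setminus Z$, and let $A=\operatorname{fr}Z$. Call the components of $\Gamma\cap Y$ *strands*. Push the trivial strands into $Z$ by isotopies, innermost first. This only deletes strands, so we may assume that there are no trivial ones.

At most $2m$ strands meet $\partial S$. By Lemma 2.3, the others lie in at most $\beta$ disjoint bands, where $\beta$ is bounded. Define

$$t_0=0,\qquad u_i=c_0(\beta t_i+m+\beta)^4,\qquad t_{i+1}=(2m+2)(u_i+1).$$

For some $i\le\beta$, no band has a number of strands in $(t_i,t_{i+1}]$. Call a band *heavy* if it has more than $t_{i+1}$ strands. Let $Z^+$ be the union of $Z$ and the heavy bands.

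At most $\beta t_i+2m$ strands lie outside $Z^+$, and they have at most $2\beta t_i+2m$ ends on it. Thus $\Gamma\cap Z^+$ consists of at most $\beta t_i+m$ proper arcs of $Z^+$. In each heavy band, choose an arc that cuts across all its fibers. By Theorem 2.1, after a homeomorphism supported in $Z^+$, the fences cross these arcs at most $u_i$ times.

Stretch a thin neighborhood of each such arc over its band. The fences now meet each heavy band in at most $u_i$ fibers. Move these fibers onto the old strands numbered $2m+2,\,2(2m+2),\dots$ in that band, and call these strands *selected*. This defines $\Gamma'$, and assertions 1 and 2 hold.

Outside $Z$, only selected strands can change their labels. Each has at least $2m+1$ discarded strands directly on either side. Hence a path as in assertion 3 that crosses a selected strand stays in the rectangle spanned by these neighboring strands. This rectangle is the required disk. ∎

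### 4.3 Clearing the neighborhood of a vertex

Fix an embedding of $G$ in $S$ and a fence system $\Gamma$, not necessarily valid. Let $\tilde G$ be the preimage of $G$ in the universal cover $\tilde S$. Each lifted fence separates $\tilde S$. The regions between lifted fences are therefore the nodes of a tree $\mathcal T$, whose edges are the lifted fences with their labels. The deck group acts on $\mathcal T$, freely on its edges. We write $\operatorname{pos}(v)$ for the region containing a point $v$, and $[\xi,\eta]$ for the path between two nodes.

A *short walk* is a walk of length one or two in $\tilde G$. A path in $\mathcal T$ is *allowed* for a short walk $\omega$ if its labels contain no conflict and, when $\omega$ has length one, they are distinct and form a member of $\mathcal E$. Subpaths of allowed paths are allowed, and so are all paths with at most one edge.

A map $\varphi\colon V(\tilde G)\to V(\mathcal T)$ *respects* a short walk from $u$ to $v$ if $[\varphi(u),\varphi(v)]$ is allowed for it. The map is *admissible* if it is equivariant and respects all short walks. If $\Gamma$ is valid, then $\operatorname{pos}$ is admissible. The next lemma is a converse.

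**Lemma 4.2.** *If $\varphi$ is admissible, then there is a valid fence system that crosses each edge, with lift $uv$, at most as often as the length of $[\varphi(u),\varphi(v)]$.*

*Proof.* Collapse thin neighborhoods of the lifted fences onto the edges of $\mathcal T$, and the remaining regions onto its nodes. This gives an equivariant map $F_0\colon\tilde S\to\mathcal T$.

Define another equivariant map $F$ as follows. It equals $F_0$ on $\partial\tilde S$ and $\varphi$ on $V(\tilde G)$, and it maps each edge $uv$ monotonically onto $[\varphi(u),\varphi(v)]$. Extend it over a lifted triangulation, one orbit of simplices at a time. This is possible because $\mathcal T$ is contractible. We may take $F$ piecewise linear and transverse to the midpoints of the edges of $\mathcal T$.

Consider the midpoint corresponding to a lifted fence $\tilde\gamma$. Its preimage is a 1-manifold whose boundary consists of the two ends of $\tilde\gamma$. It is compact, because the action on edges is free and the image of each simplex meets finitely many midpoints. It therefore contains an arc joining these two ends.

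These arcs are pairwise disjoint and are permuted freely by the deck group. They project to disjoint proper arcs homotopic to the fences, which form a fence system by Theorem 2.2.

The crossings of an edge with this system correspond injectively, with their labels, to edges of $[\varphi(u),\varphi(v)]$. This proves the stated bound and (a). For (b), consider an edge of $[\varphi(v),\varphi(u)]$ and an edge of $[\varphi(v),\varphi(u')]$, where $u,u'$ are neighbors of $v$. They lie together on one of these two paths or on $[\varphi(u),\varphi(u')]$, so their labels do not conflict. ∎

We construct admissible maps with two operations. In a rooted tree, the *truncation* $\xi|_i$ is the ancestor of $\xi$ at depth $i$, or $\xi$ itself if its depth is smaller. The *median* $\operatorname{med}(\xi_1,\xi_2,\xi_3)$ is the common node of the three paths between $\xi_1,\xi_2,\xi_3$.

**Lemma 4.3.**

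1. *If $|i-j|\le1$, then $[\xi|_i,\eta|_j]$ is contained in $[\xi,\eta]$ or has at most one edge.*
2. *The path between $\operatorname{med}(\xi_1,\xi_2,\xi_3)$ and $\operatorname{med}(\eta_1,\eta_2,\eta_3)$ is contained in some $[\xi_i,\eta_i]$ or has no edge.*

*Proof.* For the first assertion, let $\zeta$ be the lowest common ancestor of $\xi$ and $\eta$. If its depth is at most $\min(i,j)$, both truncations lie on $[\xi,\eta]$. Otherwise, they are the ancestors of $\zeta$ at depths $i$ and $j$.

For the second, suppose that the path has an edge. At least two of the $\xi_i$ lie before its first edge, and at least two of the $\eta_i$ lie beyond its last edge. Some index has both properties. ∎

**Lemma 4.4.** *There is a bounded integer $\rho$ with the following property. Suppose that an embedded graph $G$ has a valid fence system, and that all closed walks of length at most $2\rho$ through a vertex $x$ are contractible. Then some valid fence system crosses no edge incident with $x$ or with a neighbor of $x$.*

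*Proof.* Let $q$ exceed the bound of Lemma 4.1 for $\ell=1$. Let $\beta$ be the bound of Lemma 2.3 for $S$ minus an open disk, with $A$ the new boundary circle. Put

$$L=2m+2\beta(q+4m+2),\qquad r=2L+4,\qquad L'=3mr,\qquad \rho=r+2+2L'.$$

Distinct lifts of $x$ are at distance more than $2\rho$ in $\tilde G$. Let $T$ be a breadth-first search tree of the ball of radius $r$ around $x$. Each lift of $T$ spans the ball of radius $r$ around a lift of $x$, and no short walk meets two lifts of $T$.

Choose a valid system $\Gamma$ with as few crossings with $T$ as possible. Fix lifts $\tilde x\in\tilde T$, and root $\mathcal T$ at $\operatorname{pos}(\tilde x)$.

Suppose first that $\operatorname{pos}(v)$ has depth at most $L$ for all vertices $v$ of $\tilde T$. If such a vertex is at distance $d$ from $\tilde x$, truncate $\operatorname{pos}(v)$ at depth $\max(0,\lfloor d/2\rfloor-1)$. Do the same equivariantly on the other lifts of $T$. Nothing changes for $d\ge2L+2$, so a short walk with a modified end has all its vertices in one lift of $T$. By Lemma 4.3, the new map is admissible. It is constant on the vertices with $d\le2$, and Lemma 4.2 gives the desired system.

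Now suppose that some vertex of $\tilde T$ has a position of depth greater than $L$. We contradict the choice of $\Gamma$ in four steps.

*Step 1: A rectangle crossed by many fences.* Let $N$ be a thin disk neighborhood of $T$. It contains no other vertices, it meets only edges incident with $T$, and each component of $\Gamma\cap N$ crosses $T$ once. Call the arcs of $\Gamma$ outside $N$ *strands*.

More than $L$ lifted fences cross $\tilde T$. Orient each of them, and consider its strand after its last visit to the lift of $N$ around $\tilde T$. This strand ends on $\partial\tilde S$ or on a different lift of $N$. The starting points project to distinct points of $\partial N$, and at most $2m$ strands reach $\partial S$. Hence more than $\beta(q+4m+2)$ strands have lifts joining distinct lifts of $N$. Such strands are nontrivial.

Apply Lemma 2.3 to all nontrivial strands with both ends on $\partial N$. Some band contains $q+4m+2$ consecutive strands whose lifts join distinct lifts of $N$. Let $R^*$ be the rectangle that they span, with its top and bottom sides on $\partial N$. Any other strand in $R^*$ is trivial, and has both ends on the top or both on the bottom.

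Let $R\subset R^*$ be a subrectangle containing the middle $q$ strands, with lateral sides disjoint from $\Gamma$. Identify $R$ with $[0,q+1]\times[-3,3]$ so that these strands are $\{i\}\times[-3,3]$, for $1\le i\le q$, and the trivial strands lie at heights $|y|>2$.

A short walk crosses at most $2m$ lifted fences. Thus a short walk that meets a lift of $R$ cannot reach a lateral side of the surrounding lift of $R^*$. This has two consequences.

- **(W1)** A short walk with no vertex in a lift of $T$ avoids all lifts of $N$, and meets at most one lift of $R$.
- **(W2)** Suppose that a short walk has a vertex in a lift of $T$ and meets a lift of $R$. Then one of the two horizontal sides of this rectangle lies at that lift of $T$, and the walk avoids the other one.

*Step 2: Rerouting.* Apply Lemma 4.1 with $Z=[\tfrac12,q+\tfrac12]\times[-1,1]$. The resulting system $\Gamma'$ has fewer than $q$ crossings with $\operatorname{fr}Z$. Some strand going up from $Z$ is therefore discarded, together with its next crossing with $T$. So the crossings of $\Gamma'$ with $T$ form a proper subset of those of $\Gamma$.

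The system $\Gamma'$ need not be valid, since $Z$ meets $G$. Let $\mathcal T'$ and $\operatorname{pos}'$ be its tree and position map. By Lemma 4.2, it suffices to find an admissible map into $\mathcal T'$ that equals $\operatorname{pos}'$ on the lifts of $T$.

*Step 3: Two maps that bypass $Z$.* Choose a continuous map $p^+\colon R\to R$ with the following properties:

- it fixes the lateral sides and the part $y\ge2$;
- it sends the rest of $R$ to the lateral sides and the line $y=2$;
- it sends each of the $q$ vertical strands, and each component of their complement, into itself.

Define $p^-$ symmetrically, using the line $y=-2$. Let both maps act on every lift of $R$, and as the identity elsewhere. Put $\varphi^\pm(v)=\operatorname{pos}'(p^\pm(v))$.

Let $\omega$ be a short walk. In each lift of $R$ that it meets, apply $p^+$ or $p^-$, where $p^+$ may be used only if $\omega$ avoids the bottom side, and $p^-$ only if $\omega$ avoids the top side. The result is a continuous path avoiding the lifts of $Z$. Its sequence of labels in $\Gamma$ is a subsequence of that of $\omega$. By assertion 3 of Lemma 4.1,

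$$\text{the ends of this path have positions in }\mathcal T'\text{ joined by a path allowed for }\omega. \tag{2}$$

In particular, both $\varphi^+$ and $\varphi^-$ respect the walks in (W1).

*Step 4: Interpolation.* Consider a lift $\tilde R$ of $R$. Let $\tilde x_0\in\tilde T_0$ and $\tilde x_1\in\tilde T_1$ be the lifts of $x\in T$ at its top and bottom. Root $\mathcal T'$ at $\operatorname{pos}'(\tilde x_0)$.

Every lifted fence of $\Gamma'$ that meets $\tilde R$ leaves it through the top or bottom, and then crosses $\tilde T_0$ or $\tilde T_1$. Consequently, every fence separating a point of $\tilde R$ from $\tilde x_0$ crosses one of these trees. The fences crossing $\tilde T_i$ form a subtree of radius at most $mr$ around $\operatorname{pos}'(\tilde x_i)$. Hence all points of $\tilde R$ have positions of depth at most $mr+2mr=L'$.

For all vertices $v$ of $\tilde G$, define

$$\lambda(v)=\left\lfloor\frac{\operatorname{dist}(v,\tilde x_0)-r-2}{2}\right\rfloor-L',\qquad
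\theta(v)=\begin{cases}\varphi^+(v)|_{-\lambda(v)}&\text{if }\lambda(v)\le0,\\ \varphi^-(v)|_{\lambda(v)}&\text{if }\lambda(v)\ge0.\end{cases}$$

An infinite distance means no truncation. The values of $\lambda$ at the ends of a short walk differ by at most one. By Lemma 4.3, $\theta$ therefore respects the walks in (W1).

For $v\in\tilde R$, put

$$\varphi(v)=\operatorname{med}\big(\varphi^+(v),\varphi^-(v),\theta(v)\big).$$

Do this in every lift of $R$, and put $\varphi=\operatorname{pos}'$ elsewhere. This map is equivariant, and it equals $\operatorname{pos}'$ on the lifts of $T$.

Outside the lifts of $R$ we have $\varphi=\varphi^+=\varphi^-$, so the median formula holds there too, for any $\theta$. For a walk as in (W1), it thus holds at both ends with the same $\theta$. By Lemma 4.3, $\varphi$ respects this walk.

Finally, consider a short walk with a vertex in a lift of $T$. All its vertices are within distance $r+2$ of the corresponding lift of $x$. If $v\in\tilde R$ is within distance $r+2$ of $\tilde x_0$, then $\lambda(v)\le-L'$, so $\varphi(v)=\varphi^+(v)$. If it is within distance $r+2$ of $\tilde x_1$, then $\lambda(v)\ge L'$ by the choice of $\rho$, so $\varphi(v)=\varphi^-(v)$. By (W2) and (2), $\varphi$ respects the walk.

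Hence $\varphi$ is admissible, which gives the contradiction. ∎

### 4.4 Pieces and their signatures

A *piece* of an instance is the subgraph $K$ formed by a set of edges. Its *terminals* are its vertices that are also incident with edges outside $K$. At a rigid terminal, the half-edges of $K$ split into maximal intervals of the prescribed cyclic order, called *blocks*. A piece retains the linear order of each block and the prescribed orders at its rigid non-terminals. Its terminals and blocks are numbered.

The *order* of a piece is its number of terminals plus its number of blocks. Its *shape* records the number of terminals, which of them are rigid, and which blocks belong to each. A piece can be replaced by another of the same shape, matching terminals and blocks by their numbers. Two pieces are *equivalent* if they have the same shape and this replacement never changes the answer of an instance.

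A *frame* for a given shape consists of:

- disjoint disks $D_v$ in the interior of $S\setminus\Gamma$, one per terminal $v$, whose interiors are removed to obtain a surface $S^\circ$;
- a subsurface $U\subseteq S^\circ$;
- disjoint oriented intervals in $U\cap\partial D_v$, one per block at $v$;
- a set $\Phi_v$ of labels for each terminal $v$.

The *complexity* of the frame is the number of components of $\operatorname{fr}U$ plus the number of its crossings with $\Gamma$.

A piece *fits* the frame if it embeds in $U$, with the half-edges at each terminal $v$ ending at distinct points of $\partial D_v$, subject to the following conditions. Each block ends on its interval in the given order. The edges at $v$ cross only labels in $\Phi_v$. All edges satisfy (a), and all non-terminals satisfy (b) and their prescribed orders.

Up to homeomorphisms preserving each fence, there are boundedly many frames of bounded order and complexity. They can be listed, and fitting can be decided, by exhaustive search. Indeed, the union of $\partial S^\circ$, $\Gamma$, $\operatorname{fr}U$, and a fitting piece $K$ is a graph whose size is bounded in terms of these parameters and the size of $K$. Its labeled embeddings can be enumerated and compared using the representations in [6, 8].

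**Lemma 4.5.** *There is a computable bound $c(t)$ such that two pieces of the same shape and of order $t$ are equivalent whenever they fit the same frames of complexity at most $c(t)$.*

*Proof.* Let $K$ be a piece of order $t$ in a positive instance, and let $Q$ consist of the remaining edges. It suffices to find a solution and a frame of bounded complexity such that:

- the solution fits $K$ into the frame, and $Q$ avoids $U$;
- the intervals at each rigid terminal are oriented according to its prescribed order;
- $\Phi_v$ is the set of labels crossed by the edges of $K$ at $v$.

Indeed, any other piece fitting this frame then combines with $Q$ into a solution.

Take a solution and remove a small disk around each terminal. Call the resulting hole *rigid* or *free* according to whether the terminal is rigid. Now $K$ and $Q$ are disjoint. Choose a subsurface $U$ that contains $K$, avoids $Q$ and $\partial S$, and meets the rigid holes exactly in one interval per block. A thin neighborhood of $K$ and of these intervals will do. Among all solutions and all such $U$, minimize the number of components of $\operatorname{fr}U$. Color $U$ black and its complement white. Let $A$ be the union of the boundaries of the free holes.

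A *cap* is a disk cut off by a trivial $A$-curve of $\operatorname{fr}U$ and containing no other frontier component. Suppose that two caps have the same color, and either touch the same hole or both touch no hole. Shrink the contents of the first cap and move them to an empty spot of the second, away from the fences and next to the hole if there is one. Then reverse the color of the first cap. This preserves validity and removes a frontier component, contrary to minimality. Hence there are at most $2(t+1)$ caps.

At most $2t$ frontier arcs end on rigid holes. For the purpose of counting, cut along these arcs and remove a small disk from each cap. All remaining frontier components are now nontrivial. By Lemma 2.3, either their number is bounded, or three consecutive ones $\alpha_0,\alpha_1,\alpha_2$ lie in one band. We exclude the second case.

Let $P_1$ and $P_2$ be the product regions between these three curves. Suppose that a fence has a subarc in some $P_i$ with both ends on the same $\alpha_j$. Push an innermost such subarc across $\alpha_j$. Since $\alpha_j$ avoids the graph, this creates no crossing with an edge. After finitely many steps, all fences run straight across both regions.

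We can then write $P_1=\alpha\times[0,1]$ and $P_2=\alpha\times[1,2]$ so that the fences meet their union in arcs $\{p\}\times[0,2]$. Exchange the contents and colors of the two regions by translation. Every edge keeps its crossing labels, and only rotations at non-rigid terminals change. Now $\alpha_0$ and $\alpha_2$ are no longer frontier components, a contradiction.

Thus $\operatorname{fr}U$ has boundedly many components. Apply Lemma 4.1 in $S^\circ$, where $Z$ is a thin neighborhood of $\operatorname{fr}U$ disjoint from the graph. The new fence system is valid:

- Assertion 3 of that lemma, applied to single edges, gives (a).
- Applied to two edges at a non-terminal, it gives (b) there.
- Edges at terminals meet $\partial S^\circ$, so their remaining crossings keep their labels. This gives (b) at terminals.

The frontier of $U\cup Z$ has boundedly many components and crossings with the new fences. A homeomorphism taking these fences back to $\Gamma$ yields the required solution and frame. ∎

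The *signature* of a piece of order $t$ is its shape together with the set of frames of complexity at most $c(t)$ that it fits. Let $\kappa(t)$ be a computable bound on the number of signatures of pieces of order at most $t$.

A *decomposition of width $w$* of a piece is a rooted binary tree whose leaves are its edges, such that the leaves below each node form a piece of order at most $w$.

**Lemma 4.6.** *Given a piece and a decomposition of width $w$, one can compute in linear time an equivalent piece with at most $2^{\kappa(w)}$ edges.*

*Proof.* Process the tree from the leaves upward, keeping a table with one piece for each signature encountered. At an inner node, the current piece is the union of the pieces that replaced its two children. Compute its signature by exhaustive search. If this signature is in the table, substitute the stored piece, which is equivalent by Lemma 4.5. Otherwise, add the current piece to the table.

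Substitutions do not change the shapes at the remaining nodes. Each new entry is a single edge or has at most twice as many edges as an earlier entry. Hence all entries have at most $2^{\kappa(w)}$ edges, and each node takes bounded time. ∎

### 4.5 Finding an edge to contract

A *corner* of $\Pi$ is an angle between consecutive half-edges at a vertex. The *medial graph* $M$ has a vertex at the midpoint of each edge of $G$, and an edge across each corner. It is 4-regular, and its faces correspond to the vertices and faces of $G$.

The order of a piece is at most the number of edges of $M$ leaving its edge set. Moreover, a tree decomposition of width $w$ of a graph of maximum degree four yields, in linear time, a rooted binary tree with the vertices as leaves in which at most $4(w+1)$ edges leave the set below any node. Thus bounded treewidth of $M$ gives a decomposition of $G$ of bounded width.

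**Lemma 4.7.** *For every $h$ there is a bounded $w$ such that one can find, in linear time, either a tree decomposition of $M$ of width at most $w$, or a flat wall of $M$ whose disk $\Delta$ has the following properties.*

1. *The subgraph $M_\Delta$ of $M$ drawn in $\Delta$ has treewidth at most $w$.*
2. *The disk $\Delta$ is identified with a standard wall in the plane, with bricks of diameter $1/3$, that covers the disk of radius $h$ around the origin. Every closed face of $G$ meeting the latter disk lies in $\Delta$ and has diameter at most $1$.*

*Proof.* Apply Theorem 2.4, asking for a wall that contains three sufficiently large subwalls with disjoint disks. If a wall is returned, let $\Delta$ be one of these disks, and apply the theorem to $M_\Delta$, viewed in the sphere. If another wall is returned, two of its three disks lie in $\Delta$. Continue with one containing at most half of the vertices of $M_\Delta$. This takes linear time in total and ends with assertion 1.

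Each face of $M$ in $\Delta$ lies in a brick. A closed face of $G$ is covered by its own closed medial face and those of its vertices, all of which touch the former. This gives assertion 2, provided that the wall covers the disk of radius $h+2$. ∎

Fix the bounded parameters

$$t=4\rho+10,\qquad \mu=s(s+1)\kappa(t)+1,\qquad \sigma=\rho+8,\qquad h=3\sigma(\mu+s+3).$$

Suppose that Lemma 4.7 returns a disk $\Delta$. Using the bricks as coordinates, choose:

- a vertex $a$ within Euclidean distance $3$ of the origin;
- for $1\le i\le\mu$, a non-loop edge $e_i$ within distance $3$ of the point $(3\sigma i,0)$;
- for $1\le j\le s+2$, a cycle of the wall that follows the circle of radius $3\sigma(\mu+j)$ within distance $1$.

The vertices of the $j$-th cycle are edges of $G$. They form a connected subgraph $W_j$ within distance $3$ of the $j$-th circle. Let $z$ be a vertex of $W_{s+2}$. For $j\le s+1$, the set $V(W_j)$ separates $a$ from $z$.

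Since $\Pi$ is cellular, the boundaries of the closed faces meeting a connected set form a connected subgraph. We use this fact to turn curves into nearby paths of $G$.

For a subgraph $T$, let $B_d(T)$ be the set of vertices reachable from $T$ in at most $d$ steps, each between two vertices of a common face. For $j\le s+1$, order the vertices of $W_j$ so that every prefix is connected. Let $P_j$ be a subtree of $W_j$ spanning the longest prefix for which $B_{\rho+1}(P_j)$ does not separate $a$ from $z$.

A single vertex has this property, because a curve from $a$ to $z$ can avoid the Euclidean disk of radius $\rho+3$ around it. The whole of $W_j$ does not. Since the next vertex after the prefix is adjacent to $P_j$,

$$B_{\rho+2}(P_j)\text{ separates }a\text{ from }z,\text{ whereas }B_{\rho+1}(P_j)\text{ does not.} \tag{3}$$

The tree $P_j$ can be found in linear time. In $\rho+1$ rounds, give each vertex the index of the first prefix whose set $B_{\rho+1}$ contains it, or $\infty$ if there is none. Then insert the vertices by decreasing index, extending a search from $a$ until it reaches $z$.

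We call the trees $e_1,\dots,e_\mu,P_1,\dots,P_{s+1}$ the *candidates*. The *zone* of a candidate $T$ is the $\sigma$-neighborhood of its point or circle. Distinct zones are at distance at least $\sigma$. The set $B_{\rho+2}(T)$ and its incident faces lie in the zone, at distance more than $1$ from its boundary.

**Lemma 4.8.** *For each $j\le s+1$, one can find in linear time a piece $K_j$ of $G/P_j$ of order at most $t$ that contains the ends of all $e_i$ as non-terminals. One can also find a decomposition of bounded width of $K_j$, and of any piece obtained from it by contracting some of the $e_i$.*

*Proof.* The *radial graph* joins a point in each face to the vertices of that face, with one edge per corner. Its faces correspond to the edges of $G$.

Consider the edges with an end in the component of $a$ in $G-B_{\rho+2}(P_j)$. By (3), the union of their radial faces contains $a$ and avoids $z$. Its boundary is a mod 2 cycle of radial edges, all incident with $B_{\rho+2}(P_j)$.

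Extend $P_j$ to a tree by breadth-first search in the radial graph, to depth $2\rho+5$. The above boundary is a sum of fundamental cycles of this tree. One of them, say $J$, separates $a$ from $z$. It lies in the zone of $P_j$, and consists of at most $4\rho+10=t$ radial edges and possibly a path in $P_j$.

Let $K_j$ consist of the edges inside $J$ that are not in $P_j$. It includes all edges incident with the ends of the $e_i$. After $P_j$ is contracted, $J$ meets the graph only at vertices, and traverses every corner between $K_j$ and the remaining edges. There are thus at most $t$ such corners, and $K_j$ has order at most $t$.

Contracting an edge removes its medial vertex and joins the four incident medial half-edges in pairs. After contracting $P_j$ and any of the $e_i$, the medial edges within the piece therefore correspond to edge-disjoint trails in $M_\Delta$. Restrict the binary tree obtained from a tree decomposition of $M_\Delta$ to the edges of the piece. This gives a decomposition of width at most $4(w+1)+t$. ∎

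**Lemma 4.9.** *If $G$ is positive, then one can contract all but at most $s$ of the candidates and obtain a positive instance.*

*Proof.* Let $G_0$ be the component of $G$ meeting $\Delta$. For a candidate $T$, the face of $G_0-V(T)$ that contains $T$ lies in the zone of $T$. Its boundary thus contains a cycle $C_T$ enclosing $T$, with vertices in $B_1(T)\setminus V(T)$. Let $H_T$ be the connected subgraph induced by the vertices at graph distance at most $\rho$ from $C_T$. Its vertices lie in $B_{\rho+1}(T)$, so these subgraphs are pairwise disjoint.

*Step 1: A common neighboring component.* Removing the zones from the disk of radius $h$ leaves $s+2$ connected regions. The faces meeting each region give a connected subgraph that avoids all $H_T$. By (3), consecutive subgraphs are joined across the zone of $P_j$ by a path avoiding all $H_T$. They therefore lie in one component $O$ of $G_0-\bigcup_TV(H_T)$, which contains $W_{s+2}$.

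The faces meeting the zone of $T$ connect $H_T$ to $O$ while avoiding every other $H_{T'}$. Hence each $H_T$ has a neighbor in $O$.

*Step 2: Most $H_T$ lie in disks.* Consider a solution, and close the boundary components of $S$ with disks to obtain $\hat S$. Remove disjoint thin neighborhoods of the $H_T$, and let $Y$ be the closure of the component containing $O$. By Step 1, each neighborhood shares a boundary circle with $Y$. A component $D$ of the closure of $\hat S\setminus Y$ with $b(D)$ boundary circles therefore contains at most $b(D)$ of the $H_T$.

Writing $g$ for Euler genus, we have

$$g(\hat S)=g(Y)+\sum_D\big(g(D)+2b(D)-2\big).$$

Each summand is nonnegative, and is at least $b(D)$ unless $D$ is a disk. Moreover, each disk added to $S$ lies in at most one $D$. Consequently, for all but at most $s$ candidates, $H_T$ lies in a disk of $S$ that avoids $O$. Call these candidates *good*.

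*Step 3: Comparing the solution with $\Pi$.* For a good $T$, let $O_T$ be the component of $G_0-V(C_T)$ containing $O$, and let $X_T=G_0-V(O_T)$. The graph $X_T$ is connected and avoids $W_{s+2}$. In $\Pi$, it thus lies in $\Delta$, has $O_T$ in its outer face, and contains $T$. Since $O_T$ contains every other $H_{T'}$, the connected graphs $X_T$ are pairwise disjoint.

All edges leaving $X_T$ join $C_T$ to $O_T$. Both in $\Pi$ and in the solution, $C_T$ bounds a disk that avoids $O_T$, and these edges leave on its outer side. Along $C_T$, they occur vertex by vertex. At a rigid vertex, they occur in the same order in both embeddings. Their two cyclic orders can therefore differ only by permutations among edges at a common non-rigid vertex of $C_T$.

*Step 4: Contracting.* In the solution, delete all of $X_T$ except $C_T$, for every good $T$. For the moment, disregard the prescribed orders on these cycles. Contract all but one edge of each $C_T$, one at a time, and delete the remaining loop.

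Before each contraction, every closed walk of length at most $2\rho$ through an end of the edge lies in the image of $H_T$, and hence in a disk. Lemma 4.4 provides a valid system that crosses no edge at either end. This system stays valid after the contraction.

Each $X_T$ has now become one vertex. Expand it into a small copy of $X_T/T$, drawn as in $\Pi$. By Step 3, the outgoing edges can be matched after permuting them at non-rigid vertices of $C_T$. All prescribed orders are then realized, including that of the contracted tree, because $T$ is disjoint from $C_T$. This is a solution of the instance in which all good candidates are contracted. ∎

The exceptional candidates depend on the unknown solution. Signatures let us choose an edge that is safe regardless.

**Lemma 4.10.** *One can find in linear time an index $i$ such that $G/e_i$ is positive if and only if $G$ is.*

*Proof.* Let $j\le s+1$, and let $I\subseteq\{1,\dots,\mu\}$ with $|I|\le s$. Let $G_{j,I}$ be obtained by contracting $P_j$ and all $e_i$ with $i\notin I$. Let $K_{j,I}$ be its piece obtained from $K_j$. For fixed $j$, these instances differ only by a replacement of this piece.

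By Lemmas 4.8 and 4.6, we can compute a piece of bounded size equivalent to $K_{j,I}$, and then its signature. There are at most $\kappa(t)$ possible outcomes. For each $j$ and each outcome that occurs, choose one set $I$ producing it, and mark the elements of $I$. At most $s(s+1)\kappa(t)<\mu$ indices are marked. Return an unmarked index $i$.

Suppose that $G$ is positive. By Lemma 4.9 and (1), some $G_{j,I}$ is positive. Let $I'$ be the set chosen for the same $j$ and the same outcome. By Lemma 4.5, $K_{j,I}$ and $K_{j,I'}$ are equivalent, so $G_{j,I'}$ is positive. Since $i\notin I'$, this instance is obtained from $G/e_i$ by further contractions. Thus $G/e_i$ is positive by (1). The converse is again (1). ∎

### 4.6 End of proof

*Proof of Theorem 3.1.* Test whether $G$ embeds in $S$, ignoring the fences, and compute an embedding if it does [18, 7]. If it does not, reject. Otherwise, the rotations and edge signs of this embedding define a reference embedding $\Pi$.

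Apply Lemma 4.7. If it returns a disk, contract the edge given by Lemma 4.10 and repeat. Each round takes linear time and removes an edge.

After at most $n$ rounds, the medial graph has bounded treewidth. The whole instance is then a piece without terminals that has a decomposition of bounded width. Lemma 4.6 reduces it to an equivalent instance of bounded size, which we solve by exhaustive search. All bounds are computable from $s$ and $m$, and the total time is $f(s+m)\cdot n^2$. ∎

## 5 Applications: FPT algorithms for bundled and degenerate crossings

Let $\Sigma$ be a connected surface of topological size $s$; for drawings in the plane, take a disk. Input graphs in this section are simple. We assume $k\ge1$, since $k=0$ is ordinary embeddability.

### 5.1 The bundled crossing number

Consider drawings in which every intersection is a transverse crossing of two edge segments. Such a drawing is *simple* if no edge crosses itself, adjacent edges do not cross, and no two edges cross twice.

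A *bundled crossing* is a closed disk, containing no vertex, in which the drawing is homeomorphic to a nonempty set of horizontal segments and a nonempty set of vertical segments spanning a square. This is the definition of [5], with each region slightly enlarged to a disk. The *bundled crossing number* of $G$ in $\Sigma$ is the least number of disjoint bundled crossings that cover all crossings of some simple drawing of $G$ in $\Sigma$.

**Proposition 5.1.** *One can decide whether a graph of size $n$ has bundled crossing number at most $k$ in $\Sigma$ in time $f(s+k)\cdot n^2$, for a computable function $f$. The same holds if adjacent edges are allowed to cross once.*

*Proof.* Choose $k$ disjoint squares in the interior of $\Sigma$ and remove their interiors. For each square, attach disjoint copies of its horizontal and vertical middle thirds along their short sides. The resulting surface $S$ has topological size at most $s+3k$, and it projects naturally to $\Sigma$. Place fences $a_i$ and $b_i$ across the two strips of the $i$-th square. The conflicts are the pairs $\{a_i,b_i\}$.

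For sets $X,Y$ of fences, put

$$\nu(X,Y)=|\{i:a_i\in X,\ b_i\in Y\}|+|\{i:b_i\in X,\ a_i\in Y\}|.$$

Consider all families $\mathcal E$ that are closed under subsets, contain the singletons, and satisfy $\nu(X,Y)\le1$ for all $X,Y\in\mathcal E$. There are at most $2^{4^k}$ of them. Since $\nu(X,X)$ is even, no member of such a family contains both $a_i$ and $b_i$. We claim that the required drawing exists if and only if $G$ has a valid embedding for one of these families.

Suppose that the drawing exists. After a homeomorphism, its bundled crossings are some of the chosen squares, with the segments in the middle thirds, and the other squares are empty. The drawing then lifts to an embedding in $S$. Let $X_e$ be the set of fences crossed by an edge $e$.

An edge cannot use a strip twice, since it would cross an edge of the other bundle twice. It cannot use both strips of a square, since it would cross itself. Distinct edges $e,e'$ cross exactly $\nu(X_e,X_{e'})$ times. Hence the subsets of the sets $X_e$, together with all singletons, form one of our families. Condition (b) holds because adjacent edges do not cross.

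Conversely, take a valid embedding. Stretch a thin neighborhood of each fence over its strip. Now $G$ meets the strip in parallel segments, one per crossing with the fence. Project to $\Sigma$. Each square is a bundled crossing or contains no crossing, and there are no other crossings. No edge crosses itself, and distinct edges cross $\nu(X_e,X_{e'})\le1$ times. By (b), adjacent edges do not cross.

This proves the claim, and we apply Theorem 3.1 to each family. To allow adjacent edges to cross once, omit the conflicts. ∎

### 5.2 The degenerate crossing number

Now let edges be simple arcs that avoid the other vertices. Any number of edges may pass through a point, provided that they pairwise cross there. The *degenerate crossing number* is the minimum number of crossing points in such a drawing [21].

**Proposition 5.2.** *One can decide whether a graph of size $n$ has degenerate crossing number at most $k$ in $\Sigma$ in time $f(s+k)\cdot n^2$, for a computable function $f$.*

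*Proof.* Remove the interiors of $k$ disjoint squares, each identified with $[-1,1]^2$. For each, attach a strip $[-1,1]\times[-\frac13,\frac13]$ along its short sides by the map $(x,y)\mapsto(x,xy)$. The strip has a half-twist, and the resulting surface has topological size at most $s+2k$. The same formula projects the horizontal segments of the strip to segments that pairwise cross at the center of the square. Place a fence across each strip. Let $\mathcal E$ contain all sets of labels, and let there be no conflicts.

Near a crossing point, a drawing is homeomorphic to such a family of segments. Each edge visits the point at most once. Thus a drawing with at most $k$ crossing points lifts to a valid embedding.

Conversely, straighten a valid embedding in the strips, as in the previous proof, and project it. Each edge uses each strip at most once, so it projects to a simple arc. The only crossing points are centers of squares. Theorem 3.1 now applies. ∎

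## 6 Conclusions

**More applications.** The two constructions of Section 5 can be combined, with separate budgets for bundled and degenerate crossings. Other choices of fences are also useful. For example, let the fences be the sides of a polygonal schema, and let $\mathcal E$ consist of the sets of size at most one. Theorem 3.1 then decides whether a graph can be drawn in that polygon, without crossings, with every edge traversing the boundary at most once.

**Limitations.** The function $f$ grows very quickly, and we have only treated the decision problems. The proof also requires that any single label be allowed on any edge, and that no label conflict with itself. It therefore does not cover the *simple* degenerate crossing number, where two adjacent edges must not cross the same fence.

**Remarks and possible extensions.** The quadratic runtime comes from contracting one edge per round. It would be interesting to obtain linear time, or a dependency of the form $2^{\mathrm{poly}(k)}$, both of which are achieved in [6] when the number of crossings is bounded.
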